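\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\bK}{\overline{K3}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}

\title[Spin quotients of real algebraic surfaces]{On Spin quotients of real algebraic surfaces and imaginary curves of small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quotients by complex conjugation, imaginary curves, Spin 4-manifolds}
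\subjclass[2020]{14P25, 57K40}

\begin{document}

\begin{abstract}
For all $k\ge1$ and $n\ge0$, the connected sum of $k$ oppositely oriented K3 surfaces and $n$ copies of $S^2\times S^2$ is shown to be diffeomorphic to the quotient by complex conjugation of a simply connected minimal surface of general type defined over $\R$. No simply connected Spin quotient has negative signature. So, unless the $11/8$ conjecture is false, the homeomorphism types of simply connected Spin quotients are completely determined. The earlier examples of signature $16k$ came with no control of the second Betti number or of the diffeomorphism type.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected nonsingular complex projective surface defined over $\R$, with complex conjugation $\conj$ and real part $X_\R$. The orbit space $Y=X/\conj$ is a closed oriented smooth $4$-manifold, doubly covered by $X$ with branching along $X_\R$. We ask which simply connected manifolds, and above all which Spin ones, are such quotients. Homeomorphisms and diffeomorphisms preserve orientation unless the contrary is stated.

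The first example is the Kuiper--Massey diffeomorphism $\CP^2/\conj\cong S^4$ \cite{K,M}. Simply connected quotients were later identified with connected sums of $\CP^2$, $\bCP$ and $S^2\times S^2$ for K3 surfaces \cite{D2}, for rational and Enriques surfaces \cite{F3}, and for many double planes and complete intersections \cite{Ak,F1,F2}. For a recent computation with an arithmetic surface see \cite{SS}. A Spin sum of this kind has signature zero.

Finashin and Shustin \cite{FS} found, for every $k\ge1$, a surface of general type with a simply connected Spin quotient of signature $16k$. Their construction uses plane curves of sufficiently large degree, so that $b_2(Y)$ is large and cannot be prescribed, and they do not determine the diffeomorphism type of $Y$. They also report symplectic examples of negative signature due to Gompf, and suggest that there may be elliptic surfaces with the same property. We know of no later publication on Spin quotients of non-zero signature.

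We realize every standard Spin manifold of non-negative signature. Write $\bK$ for the K3 surface with reversed orientation, and $mM$ for the connected sum of $m$ copies of $M$.

\begin{theorem}\label{main}
For any integers $k\ge0$ and $n\ge0$ there is a simply connected nonsingular projective surface $X$ defined over $\R$ whose quotient $X/\conj$ is diffeomorphic to
\[
k\,\bK\ \#\ n\,(S^2\times S^2).
\]
If $k\ge1$, then $X$ can be chosen minimal and of general type.
\end{theorem}

For $n=0$ these quotients have $b_2=\frac{11}8\sigma$. A Spin quotient of the same signature with smaller $b_2$ would disprove the $11/8$ conjecture. The orientation of the K3 summands cannot be changed, and in particular Gompf's examples have no algebraic counterparts.

\begin{theorem}\label{sign}
Let $X$ be a compact connected K\"ahler surface with an anti-holomorphic involution $\conj$ which has fixed points. If $Y=X/\conj$ is Spin, then $\sigma(Y)\ge0$.
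\end{theorem}

\begin{corollary}\label{class}
Let $M$ be a closed simply connected oriented smooth $4$-manifold. If $M$ is Spin, assume that $b_2(M)\ge\frac{11}8|\sigma(M)|$. Then $M$ is homeomorphic to the quotient of a nonsingular real projective surface if and only if $M$ is not Spin or $\sigma(M)\ge0$.
\end{corollary}

The assumption on $b_2$ is known to hold when $|\sigma(M)|\le48$ \cite{Fu,HLSX}. In general it is the $11/8$ conjecture, and we do not prove it for quotients. This is the only thing missing from an unconditional classification up to homeomorphism.

As in \cite{FS}, our surfaces are resolved double coverings branched along $B\cup\conj(B)$, where $B$ is a non-real curve with $k$ sextuple points. If $B$ has geometric genus $g$, then $b_2^-(Y)=g-7k$, so we need all genera $g\ge10k$. They are supplied by the next theorem.

\begin{theorem}\label{curves}
For any integers $k\ge0$ and $g\ge10k$ there is an irreducible curve $B\subset\CP^1\times\CP^1$ of geometric genus $g$ which meets $\conj(B)$ only at real points, and whose singularities are $k$ imaginary ordinary sextuple points and at most four real nodes.
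\end{theorem}

The curves of genus $10k$ are pull-backs of a curve of bidegree $(1,1)$ by coverings which preserve the reality of points. Power maps play a similar role in \cite[\S2]{FS}. The summands $S^2\times S^2$ are added with the help of Finashin's real version \cite{F2} of a gluing theorem of Mandelbaum and Moishezon \cite{MM}. Theorem \ref{sign} rests on Hitchin's description of harmonic spinors on K\"ahler manifolds \cite{H}, applied to a metric with a cone angle; for index theory of such metrics compare \cite{AL}.

Theorem \ref{curves} is proved in \S2, Theorem \ref{main} in \S3, and Theorem \ref{sign} with its corollary in \S4.

\section{Imaginary curves of small genus with sextuple points}

Let $P=\CP^1\times\CP^1$, with affine coordinates $x,y$ and the standard conjugation. A bar marks conjugate points and curves, and polynomials with conjugated coefficients. Bidegree $(6,N)$ means degree $6$ in $x$ and $N$ in $y$. The lines $y=\mathrm{const}$ are called horizontal.

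Consider points $z_1,\dots,z_k$ with non-real $y$-coordinates, of which $k_1$ lie on the line $x=i$ and the other $k_2$ on the line $x=-i$. Let $\cL_N$ be the space of polynomials of bidegree at most $(6,N)$ with multiplicity at least $6$ at every $z_m$. The curve $B$ of bidegree $(6,N)$ defined by $F\in\cL_N$ is called \emph{admissible} if
\begin{enumerate}
\item[(i)] $B$ is irreducible, and its singularities are ordinary sextuple points at $z_1,\dots,z_k$ and some number $j\ge0$ of nodes at real points;
\item[(ii)] $B\cap\bar B$ is a finite set of real points, at each of which the branches of $B\cup\bar B$ are pairwise transversal.
\end{enumerate}
Denote by $\hat P$ the blow-up of $P$ at all $z_m$, all $\bar z_m$ and all real points of $B$. The proper transform $\hat B\subset\hat P$ is nonsingular and disjoint from its conjugate, and its genus is
\begin{equation}\label{genus}
g=5(N-1)-15k-j.
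\end{equation}
Admissible curves without nodes form an open subset of $\cL_N$, because a real transversal point of $B\cap\bar B$ stays real under a small deformation.

Identify the disc $D=\CP^1/\conj$ with the closed upper half-plane. A real rational function $v$ is \emph{separating} if $v^{-1}(\RP^1)=\RP^1$. Such a function is unramified at real points and induces a branched covering $v_D\colon D\to D$ of the same degree. Conversely, by uniformization and reflection, every covering of $D$ by a disc with interior branch points comes from a separating function.

Define the separating function $u$ and the constants $c,V_1,V_2$ by
\[
\frac{u(x)-i}{u(x)+i}=\Big(\frac{x-i}{x+i}\Big)^6,\qquad c=V_1=e^{\pi i/4},\qquad V_2=e^{3\pi i/4}.
\]
We say that a separating function $v$ has \emph{type} $(k_1,k_2)$ if $v_D$ has $k_1$ critical points over $V_1$ and $k_2$ over $V_2$, all of local degree $6$, and no others. Put $k=k_1+k_2$. By the Riemann--Hurwitz formula $N=\deg v=5k+1$, and clearly $N\ge6\max(k_1,k_2)$.

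\begin{lemma}\label{base}
Functions of type $(k_1,k_2)$ exist whenever $|k_1-k_2|\le1$. For a function $v$ of type $(k_1,k_2)$, the curve
\[
B_v=\{u(x)\,v(y)=c\}
\]
is admissible with respect to its singular points, has no nodes, and has genus $10k$.
\end{lemma}

\begin{proof}
Consider the $6$-cycles $(5m-4,\,5m-3,\dots,5m+1)$, $m=1,\dots,k$, on $N=5k+1$ letters. Those with odd $m$ are disjoint, and so are those with even $m$. Take the two products as monodromies around $V_1$ and $V_2$, in either order. They generate a transitive group, so the covering of $D$ is connected. Its Euler characteristic is $N-5k=1$, so it is a disc.

Write $u=a/b$ and $v=p/r$ in lowest terms, using real binary forms. Then $B_v$ is given by $ap-c\,br=0$. It meets $\bar B_v$ exactly where $(u,v)=(0,\infty)$ or $(\infty,0)$. These points are real, and in suitable real local coordinates the two curves are $\xi=c\eta$ and $\xi=\bar c\eta$. This gives (ii).

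Any other point of $B_v$ is singular if and only if both $u$ and $v$ are critical there. This happens at $k_1$ points with $x=i$, $v(y)=\bar V_1$, and at $k_2$ points with $x=-i$, $v(y)=V_2$. At each of them the equation begins with $\alpha\xi^6+\beta\eta^6$, where $\alpha\beta\ne0$.

The equations $v(y)=\bar V_1$ and $v(y)=V_2$ have together $2N-6k>0$ simple roots. Over such a root the projection of $B_v$ to the $y$-line is totally ramified at a nonsingular point. As $B_v$ contains no horizontal line, it is irreducible. Its genus is given by \eqref{genus}.
\end{proof}

\begin{lemma}\label{jets}
Let $N\ge6\max(k_1,k_2)$ and $y_0\in\R$. Every polynomial in $x$ of degree at most $6$ equals $G(x,y_0)$ for some $G\in\cL_N$. Every pair of such polynomials equals $(G(x,y_0),G_y(x,y_0))$ for some $G\in\cL_{N+1}$.
\end{lemma}

\begin{proof}
Let $p_1(y)$ and $p_2(y)$ be the polynomials of degrees $k_1$ and $k_2$ which vanish at the $z_m$ lying on $x=i$ and on $x=-i$ respectively. The polynomials
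\[
\big((x-i)p_2(y)\big)^m\big((x+i)p_1(y)\big)^{6-m},\qquad m=0,\dots,6,
\]
belong to $\cL_N$, and their restrictions to $y=y_0$ form a basis. For the second statement use also their products with $y-y_0$.
\end{proof}

The next proposition raises the genus by $5-j$.

\begin{proposition}\label{line}
Let $B$ be an admissible curve of bidegree $(6,N)$ without nodes, where $N\ge6\max(k_1,k_2)$. Let $\Lambda$ be a real horizontal line which meets $B$ at six distinct points, exactly $j\le4$ of them real. Then $B\cup\Lambda$ can be deformed into an admissible curve $B'$ of bidegree $(6,N+1)$ with $j$ nodes. If $j=0$, one can arrange that $B'$ and $B$ meet another prescribed real horizontal line at the same points.
\end{proposition}

\begin{proof}
After a real change of coordinates preserving $x=\pm i$, we may assume that $\Lambda=\{y=0\}$, that the points of $B\cap\Lambda$ are finite, and that the prescribed line is $y=y_1\ne\infty$. Write
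\[
F(x,0)=R(x)\varphi(x),\qquad R=(x-x_1)\cdots(x-x_j),\quad x_l\in\R.
\]
Here $\varphi$ has degree $6-j$ and simple non-real roots. By (ii), $\varphi$ and $\bar\varphi$ are coprime.

\smallskip
\emph{Step 1.} Consider the real linear map
\begin{equation}\label{im}
\psi\mapsto(\psi\bar\varphi-\bar\psi\varphi)/2i
\end{equation}
from complex polynomials of degree at most $6-j$ to real polynomials of degree at most $12-2j$. Its kernel is $\R\varphi$, so it is onto by a dimension count.

Choose $\psi$ whose image is $RR_1$, where $R_1$ is a real polynomial of degree $12-3j$ with simple real roots different from the $x_l$. Then $\psi$ is coprime to $\varphi$, and the numbers $\eta_l^0=-\psi(x_l)/\varphi(x_l)$ are real.

\smallskip
\emph{Step 2.} We look for polynomials $F_\e=yF+\e G$, with $G\in\cL_{N+1}$, which are singular at real points $(x_l,\e\eta_l)$, $l=1,\dots,j$. After division by $\e$ the conditions read
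\begin{equation}\label{nodes}
\eta_lF+G=0,\quad \eta_lF_x+G_x=0,\quad \e^{-1}F+\eta_lF_y+G_y=0\quad\text{at }(x_l,\e\eta_l).
\end{equation}
They are polynomial in $\e$, since $F(x_l,0)=0$. For $\e=0$ they become the real linear system
\[
G=0,\qquad G_x+\eta_lF_x=0,\qquad G_y+2\eta_lF_y=0\qquad\text{at }(x_l,0).
\]
By Lemma \ref{jets} it has a solution with $G(x,0)=R\psi$ and $\eta_l=\eta_l^0$.

The left-hand sides define a surjection $\cL_{N+1}\times\R^j\to\C^{3j}$. Indeed, by Lemma \ref{jets} the first and third groups can be adjusted freely. For $G(x,0)=R\tilde\psi$ the second group equals
\[
R'(x_l)\varphi(x_l)\big(\tilde\psi(x_l)/\varphi(x_l)+\eta_l\big),\qquad l=1,\dots,j.
\]
The real parts of the brackets are controlled by the $\eta_l$. Their imaginary parts are arbitrary, because \eqref{im} is onto and $j-1\le12-2j$.

The implicit function theorem now gives a real analytic solution $G_\e$, $\eta_l(\e)$ of \eqref{nodes} through the chosen one. Extend it holomorphically to a small disc $\Delta\ni\e$. If $j=0$ there are no conditions, and we take for $G_\e$ a fixed element of $(y-y_1)\cL_N$ with $G(x,0)=\psi$. This secures the last claim of the proposition.

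\smallskip
\emph{Step 3.} Let $\cB=\{F_\e=0\}\subset P\times\Delta$, and let $\bar\cB$ be its image under $(p,\e)\mapsto(\bar p,\bar\e)$. We keep these symbols for proper transforms and shrink $\Delta$ when necessary.

Each real point of $B$ outside $\Lambda$ continues to a real section of $P\times\Delta\to\Delta$ along which $\cB$ and $\bar\cB$ cross. Blow up these sections, the constant sections $z_m,\bar z_m$, and the sections $(x_l,\e\eta_l(\e))$. The central fibre becomes $\hat P$. Along each section the multiplicity of the curves $F_\e=0$ is constant, so $\cB$ cuts the divisor $\hat B+\hat\Lambda$ on $\hat P$. Here $\hat\Lambda$ is the proper transform of $\Lambda$, and it meets $\hat B$ transversally at the roots of $\varphi$.

Next blow up the curve $\hat\Lambda$ in the threefold. The central fibre is now a reduced normal crossing $\hat P\cup\Phi$, where $\Phi$ is a real ruled surface over $\hat\Lambda$. For $x\ne x_1,\dots,x_j$ a coordinate on the fibres of $\Phi$ is $s=y/\e$. For $x$ near $x_l$ such a coordinate is $s_l=(s-\eta_l^0)/(x-x_l)$. The curve $\hat P\cap\Phi=\hat\Lambda$ is the section at infinity.

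The part of $F_\e$ linear in $(y,\e)$ is $R\,(y\varphi+\e\psi)$. Hence $\cB\cap\Phi$ is given by $s\varphi+\psi=0$ away from the $x_l$. Near $x_l$, where the equation has been divided by $(x-x_l)^2$, it is given by
\[
s_l\,\varphi+\frac{\psi+\eta_l^0\varphi}{x-x_l}=0.
\]
So $\cB$ cuts $\hat B$ on $\hat P$, and on $\Phi$ it cuts a section $\Gamma$ which meets $\hat\Lambda$ transversally at the roots of $\varphi$.

The $s$-coordinates of $\Gamma$ and $\bar\Gamma$ differ by $-2iRR_1/(\varphi\bar\varphi)$. This does not vanish at $x=\infty$, and its zero at $x_l$ disappears in the coordinate $s_l$. Thus $\Gamma$ and $\bar\Gamma$ meet only over the roots of $R_1$, transversally, at real points outside $\hat\Lambda$. These points also continue to real sections along which $\cB$ and $\bar\cB$ cross. Blow them up, and denote the resulting family by $\cP\to\Delta$ and its central fibre by $\hat P\cup\hat\Phi$.

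\smallskip
\emph{Step 4.} In $\cP$ the surfaces $\cB$ and $\bar\cB$ are disjoint, since they are disjoint in the central fibre. Near a point of $\hat B\cap\hat\Lambda$ we have coordinates $(x,y,t)$ with $\e=yt$, and $\cB$ has the equation $F+tG_\e=0$ with $F_x\ne0$. So $\cB$ is nonsingular and transversal to $\hat P$, $\hat\Phi$ and $\hat\Lambda$. Its fibres over $\e\ne0$ are nonsingular connected curves.

Fix a small real $\e\ne0$ and let $B'=\{F_\e=0\}$. Being close to $B\cup\Lambda$, this curve has ordinary sextuple points at the $z_m$ and nodes at the $(x_l,\e\eta_l)$. By the previous paragraph it is irreducible and has no other singularities. It is separated from $\bar B'$ by single blow-ups at real points, which gives (ii). Note that the fibre of $\cP$ over $\e$ is the surface $\hat P$ associated with $B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Write $g-10k=5m+r$ with $0\le r\le4$, and start with a curve $B_v$ from Lemma \ref{base}. If $r=0$, apply Proposition \ref{line} $m$ times with $j=0$. A generic real horizontal line is suitable each time.

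If $r>0$, let $y_1$ be a finite zero of $v$. The line $y=y_1$ meets $B_v$ at the six real poles of $u$. By Lemma \ref{jets}, a small perturbation of $B_v$ in $\cL_N$ leaves exactly $5-r$ of these points real. Apply Proposition \ref{line} $m$ times with $j=0$, keeping the intersection with $y=y_1$, and then once to this line with $j=5-r$.

In both cases the final curve is admissible and has genus $g$ by \eqref{genus}.
\end{proof}

\section{Proof of Theorem \ref{main}}

In dimension four the PL and smooth classifications agree, and we use whichever is convenient. A blow-up at a real point does not change the quotient, while a blow-up at a pair of conjugate imaginary points adds a summand $\bCP$ (see \cite[\S1.2]{F3}). In particular $P/\conj\cong S^4$. All quotient maps are denoted by $q$.

Let $B=\{F=0\}$ be admissible, and let $E_m\subset\hat P$ be the exceptional curve over $z_m$. On $\hat P$ the function $F/\bar F$ has divisor $\hat B-\conj(\hat B)+6\sum(E_m-\bar E_m)$. Therefore the equation
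\[
\tau^2=F/\bar F
\]
defines, after normalization, a nonsingular double covering $X(B)\to\hat P$ branched along $\hat B\cup\conj(\hat B)$. Give it the real structure $(p,\tau)\mapsto(\bar p,1/\bar\tau)$. All points of $X(B)$ over real points of $\hat P$ are real. Hence $Y(B)=X(B)/\conj$ is the double covering of $Q=\hat P/\conj\cong k\,\bCP$ branched along the embedded surface $q(\hat B)$. Its diffeomorphism type does not change under small perturbations of a curve without nodes in $\cL_N$.

\begin{lemma}\label{props}
The manifold $Y(B)$ is Spin. Suppose that $j\le4$ and $N\ge5k+1$, and that $N\ge5k+2$ if $j>0$. Then $X(B)$ is simply connected, and it is of general type if $k\ge1$.
\end{lemma}

\begin{proof}
The Spin property is checked as in \cite[\S3]{FS}. The spheres $q(E_m)$ form a diagonal basis $e_m$ of $H_2(Q)$, and $q(\hat B)$ represents $-6\sum e_m$. So $w_2(Y(B))$ is the pull-back of $w_2(Q)+\frac12[q(\hat B)]\equiv\sum e_m-3\sum e_m\equiv0\pmod2$.

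Blow up $P$ only at the $z_m$, the $\bar z_m$ and the nodes. Then $B$ and $\bar B$ become nonsingular irreducible curves which meet transversally and have self-intersection $12N-36k-4j>0$. Nori's theorem \cite[Proposition 3.27]{N} states that on a simply connected projective surface the complement of a nodal curve has abelian fundamental group, provided the self-intersection of each component exceeds twice its number of nodes. In our case this group is generated by two meridians $\mu$ and $\mu'$.

The preimage of the complement is a Zariski open subset of $X(B)$ whose fundamental group is generated by $\mu^2$, $\mu'^2$ and $\mu\mu'$. These are meridians of the two ramification curves and of a curve lying over a transversal point of $B\cap\bar B$. Hence $\pi_1(X(B))=1$.

The canonical class of $X(B)$ is the pull-back of
\[
(4,N-2)-2\sum(E_m+\bar E_m)-\sum_{l=1}^jE'_l,
\]
where the $E_l'$ are the exceptional curves over the nodes. The class $(1,k)-\sum(E_m+\bar E_m)$ is effective: take the line $x=i$ and $k$ horizontal lines. The class $(1,2)-\sum E_l'$ is effective because $j\le4$. Subtract twice the first class, and also the second if $j>0$. What remains is $(2,N-2k-2)$ or $(1,N-2k-4)$ respectively, and this is ample on $P$ when $k\ge1$. So the canonical class is big.
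\end{proof}

We now study $X_v=X(B_v)$ and $Y_v=Y(B_v)$. Let $S$ be the blow-up of $\CP^1\times\CP^1$, with coordinates $(U,V)$, at $(0,\infty)$ and $(\infty,0)$. Then $W=UV$ is a morphism $S\to\CP^1$. Define the double covering $W=w(\tau)$ by $\tau^2=(W-c)/(W-\bar c)$. It is separating for the real structure $\tau\mapsto1/\bar\tau$.

For $B_v$ we have $F/\bar F=(uv-c)/(uv-\bar c)$. Since $u$ and $v$ are unramified at real points, $X_v$ is a resolution of the fibre product
\[
X_v^0=\{(p,x,y,\tau):\ p\in S,\ U(p)=u(x),\ V(p)=v(y),\ W(p)=w(\tau)\}
\]
at its singular points, which lie over the $z_m$ and $\bar z_m$. Every point of $X_v^0$ over a real point of $S$ is real. Consequently $X_v^0/\conj\to S/\conj$ is the fibre product of three branched coverings. They are the pull-backs of $u_D$, $v_D$, $w_D$ under the maps $S/\conj\to D$ induced by $U$, $V$, $W$.

\begin{lemma}\label{k3}
If $v$ has type $(1,0)$ or $(0,1)$, then $Y_v\cong\bK$.
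\end{lemma}

\begin{proof}
Here $u$, $v$, $w$ are cyclic coverings with real deck transformations. Let $z\in S$ be the image of $z_1$, and let $\tilde S$ be the blow-up of $S$ at $z$ and $\bar z$. Near $z_1$ the map $(u,v)$ has the form $(\xi,\eta)\mapsto(\xi^6,\eta^6)$, and $z_1$ is the only preimage of $z$. So $X_v\to\tilde S$ is a finite Galois covering with group $\Z/6\times\Z/6\times\Z/2$, which commutes with $\conj$.

Let $A_1,A_2,A_3\subset\tilde S$ be the proper transforms of the fibres of $U,V,W$ through $z$, and let $A_0$ be the exceptional curve over $\bar z$. Then $Y_v\to\tilde S/\conj$ is a Galois covering with the same group, branched only over the spheres $q(A_0),\dots,q(A_3)$. The meridians of the last three generate the three cyclic factors.

The surface $S$ is the plane blown up at three real points, and $U,V,W$ are the pencils of lines through these points. All three functions are non-real at $z$. So $z$ lies on no line joining two of the points, and the real line through $z$ and $\bar z$ passes through none of them. Blowing up $z,\bar z$ in the plane and contracting this real line gives the quadric
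\[
T=\CP^1\times\CP^1,\qquad\conj(s,s')=(\bar s',\bar s),
\]
where $s$ and $s'$ parametrize the lines through $z$ and through $\bar z$. Thus $\tilde S$ is the blow-up of $T$ at four distinct real points $(s_m,\bar s_m)$, $m=0,\dots,3$, and $A_m$ is the proper transform of $\{s=s_m\}$.

The map $(s,s')\mapsto\{s,\bar s'\}$ is an orientation reversing diffeomorphism of $T/\conj$ onto $\mathrm{Sym}^2\CP^1=\CP^2$ (cf. \cite{L}). It sends the curves $\{s=s_m\}$ to four tangent lines $\ell_m$ of a conic, which are in general position.

The four real blow-ups do not change this configuration. Indeed, the exceptional curve over $(s_m,\bar s_m)$ projects to a disc which meets $q(A_m)$ transversally at one interior point and misses the other spheres. Its regular neighbourhood is a ball which $q(A_m)$ meets in an unknotted disc. The blow-down replaces it with another ball with an unknotted disc.

Hence $Y_v$, with its orientation reversed, is an abelian covering of $\CP^2$ branched over $\ell_0,\dots,\ell_3$. The first homology group of the complement of these lines is freely generated by the meridians of $\ell_1,\ell_2,\ell_3$, so the covering is uniquely determined. Choose coordinates in which $\ell_0,\ell_1,\ell_2$ are the coordinate lines and $\ell_3$ is given by the sum of the coordinates. Then the covering is
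\[
\{\zeta^2=\xi_0^6+\xi_1^6+\xi_2^6\}\longrightarrow\CP^2,\qquad(\xi_0,\xi_1,\xi_2,\zeta)\mapsto[\xi_0^6:\xi_1^6:\xi_2^6].
\]
Its total space is the double plane branched along a nonsingular sextic, that is, a K3 surface.
\end{proof}

The identity function has type $(0,0)$. The surface $X_\id$ is the product of the $x$-line and the $\tau$-line blown up at the real points where $u=w=0$ or $u=w=\infty$. So $Y_\id\cong S^4$. Let $f\colon Y_\id\to D$ be the map induced by $V$; its fibres are connected.

Let $D_1\subset D$ be a thin regular neighbourhood of the arc $\{e^{i\theta}:0\le\theta\le\pi/4\}$, and let $D_2$ be the closure of its complement. Then $V_1\in D_1$, $V_2\in D_2$, and $\gamma=D_1\cap D_2$ is an arc with real endpoints close to $1$.

\begin{lemma}\label{sphere}
The hypersurface $f^{-1}(\gamma)$ is a $3$-sphere.
\end{lemma}

\begin{proof}
The preimage $M_0$ of $\gamma$ in $S/\conj$ is $\CP^1\times\gamma$ with each end folded by $U\mapsto\bar U$. In other words, it is the union of the cylinders $\{\operatorname{Im}U\ge0\}\times\gamma$ and $\{\operatorname{Im}U\le0\}\times\gamma$ along their whole boundaries. So $M_0\cong S^3$.

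The map $f^{-1}(\gamma)\to M_0$ is a $(\Z/6\times\Z/2)$-covering branched over a link with two components. One is formed by the strands $U=i$ and $U=-i$, the other by the strands $U=c/V$ and $U=\bar c/V$. Their meridians generate the two factors.

As $V$ runs along $\gamma$, the point $c/V$ stays in a thin disc around the arc of the unit circle from $c$ to $1$. This disc contains none of the other three points, so the strand can be straightened to $U=c$. The point $\bar c/V$ stays in a thin disc around the arc from $\bar c$ to $-i$, inside the lower half-plane. It goes once around $-i$, because $\bar c/V_1=-i$.

The link therefore consists of a trivial $2$-braid in the first cylinder and a full twist in the second. It is the Hopf link, and the covering is $(\xi,\eta)\mapsto(\xi^6,\eta^2)$ on the boundary of a bidisc. Its total space is $S^3$.
\end{proof}

\begin{lemma}\label{sum}
If $v$ has type $(k_1,k_2)$ and $k=k_1+k_2\ge1$, then $Y_v\cong k\,\bK$.
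\end{lemma}

\begin{proof}
The space $X_v^0/\conj$ is the pull-back of $f$ under $v_D$. The $N$ arcs of $v_D^{-1}(\gamma)$ cut the disc into smaller discs, which are attached to one another in the pattern of a tree. Over $D_s$, $s=1,2$, there are $k_s$ discs of degree $6$ branched at $V_s$, and $N-6k_s$ discs of degree $1$.

By Lemma \ref{sphere} the arcs lift to $3$-spheres in $Y_v$. Cut $Y_v$ along these spheres and cap the pieces with balls. A disc of degree $1$ over $D_s$ yields a closed connected manifold $\Sigma_s$, and a disc of degree $6$ yields a closed connected manifold $Z_s$. Neither depends on $v$, since both coverings of $D_s$ are unique up to conformal equivalence. Thus
\begin{equation}\label{dec}
Y_v\cong k_1Z_1\,\#\,k_2Z_2\,\#\,(N-6k_1)\Sigma_1\,\#\,(N-6k_2)\Sigma_2 .
\end{equation}
For the types $(0,0)$, $(1,0)$ and $(0,1)$, this formula and Lemma \ref{k3} give
\[
\Sigma_1\#\Sigma_2\cong S^4,\qquad Z_1\#6\Sigma_2\cong\bK,\qquad Z_2\#6\Sigma_1\cong\bK .
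\]
Add $k-1$ copies of $\Sigma_1\#\Sigma_2\cong S^4$ to \eqref{dec}. Since $N+k-1=6k$, we get
\[
Y_v\cong k_1(Z_1\#6\Sigma_2)\,\#\,k_2(Z_2\#6\Sigma_1)\cong k\,\bK.\qedhere
\]
\end{proof}

To follow the quotient through Proposition \ref{line} we use two results of Finashin.

\smallskip
(a) \cite[Theorem 1.1.1]{F3}. The quotient of a real rational surface with real points is diffeomorphic to $m\,\bCP$ for some $m\ge0$.

(b) \cite[\S3]{F2}, based on \cite{MM}. Let $\cX\to\Delta$ be a proper real holomorphic map from a nonsingular threefold to a disc, with $0$ as its only critical value. Suppose that the central fibre is reduced and consists of two nonsingular real surfaces crossing transversally along a connected curve $C$ with real points. Suppose also that their quotients $Y_1,Y_2$ are simply connected. Then the quotient of a nearby real fibre is the connected sum of $Y_1$, $Y_2$ and $b_1(C/\conj)$ sphere bundles over $S^2$.

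\begin{lemma}\label{stab}
In Proposition \ref{line}, if $Y(B)$ is simply connected, then
\[
Y(B')\cong Y(B)\,\#\,(5-j)(S^2\times S^2).
\]
\end{lemma}

\begin{proof}
Along every real centre of the blow-ups defining $\cP$, the surfaces $\cB$ and $\bar\cB$ have equal multiplicities. So the equation $\tau^2=F_\e/\bar F_\e$ defines a double covering $\cX\to\cP$ branched exactly along $\cB\cup\bar\cB$. Give it the real structure with $\tau\mapsto1/\bar\tau$. By Step 4, $\cX$ is nonsingular, it has $X(B')$ as a real fibre, and its central fibre is a reduced normal crossing $X(B)\cup X_\Phi$. Here $X_\Phi\to\hat\Phi$ is the double covering
\[
\tau^2=(s\varphi+\psi)/(s\bar\varphi+\bar\psi).
\]

This equation can be solved for $s$, so $X_\Phi$ is rational, and it has real points. Its quotient is a double covering of $\hat\Phi/\conj$, which has Euler characteristic $2$, branched along a sphere. Hence $\chi(X_\Phi/\conj)=2$, and $X_\Phi/\conj\cong S^4$ by (a).

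The quotient of the double curve $C$ is a double covering of the disc $\hat\Lambda/\conj$ branched at $6-j\ge2$ points. So $C$ is connected, has real points, and $b_1(C/\conj)=5-j$. Now apply (b). The sphere bundles are trivial because $Y(B')$ is Spin by Lemma \ref{props}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $B$ be the curve of genus $10k+n$ constructed in the proof of Theorem \ref{curves}, and put $X=X(B)$. The initial curve has $Y_v\cong k\,\bK$, by Lemma \ref{sum} or by $Y_\id\cong S^4$. Each application of Proposition \ref{line} raises the genus by $5-j$ and, by Lemma \ref{stab}, adds as many copies of $S^2\times S^2$. So $X/\conj\cong k\,\bK\#n(S^2\times S^2)$.

By Lemma \ref{props}, $X$ is simply connected, and of general type if $k\ge1$. In that case its minimal model is reached by contracting real $(-1)$-curves and disjoint conjugate pairs of them. No pair can occur, since a Spin manifold has no summand $\bCP$. Hence the minimal model has the same quotient.
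\end{proof}

\section{Proofs of Theorem \ref{sign} and Corollary \ref{class}}

\begin{proof}[Proof of Theorem \ref{sign}]
Assume that $\sigma(Y)<0$. Fix a $\conj$-invariant K\"ahler metric $g$ on $X$. We shall construct a holomorphic spinor on $X^\circ=X\setminus X_\R$ and derive a contradiction.

\smallskip
\emph{Step 1.} Identify a neighbourhood of $X_\R$ with its normal disc bundle by the exponential map. Let $r$ be the distance to $X_\R$, let $\theta$ be the angular form of the normal connection (defined up to sign), and let $h=g|_{X_\R}$. As $X_\R$ is totally geodesic, $g$ and $g_0=dr^2+r^2\theta^2+h$ have the same $1$-jet along $X_\R$. Interpolating with a cut-off function of $r/\delta$, we get invariant metrics which equal $g_0$ for $r\le\delta$ and $g$ for $r\ge2\delta$. Their curvatures are bounded independently of the small number $\delta$.

Fix a smooth non-decreasing function $a$ on $[0,1]$, equal to $\frac12$ near $0$ and to $1$ near $1$. On $\{r\le\delta\}$ replace $g_0$ by
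\[
a(r/\delta)^2dr^2+r^2\theta^2+h .
\]
If $re^{i\phi}$ is the normal coordinate in $X$, use $re^{2i\phi}$ as the normal coordinate in $Y$. Then the modified metric descends to a smooth metric $g_\delta$ on $Y$. The metrics $g_\delta$ are uniformly equivalent to one another.

On $\{r\le\delta\}$ the projection to $X_\R$ is a Riemannian submersion with totally geodesic fibres. The fibres have Gaussian curvature $a'/(\delta ra^3)\ge0$, and the O'Neill tensor is $O(r)$. By O'Neill's formula the scalar curvatures of the $g_\delta$ have a common lower bound $-4C$, with $C\ge0$.

\smallskip
\emph{Step 2.} The Dirac operator of $Y$ has index $-\sigma(Y)/8>0$. So for each $\delta$ there is a positive harmonic spinor $\psi_\delta$ with $\|\psi_\delta\|_{L^2}=1$. The Lichnerowicz formula and Kato's inequality give
\[
\|\nabla\psi_\delta\|_{L^2}^2\le C,\qquad d^*d\,|\psi_\delta|\le C|\psi_\delta|\quad\text{weakly}.
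\]
The Sobolev constants of the $g_\delta$ are uniform, so Moser iteration bounds $\sup|\psi_\delta|$ uniformly. In particular the $L^2$ mass cannot concentrate near $X_\R$.

On each compact subset of $Y\setminus X_\R$ the metrics $g_\delta$ eventually coincide with $g$. By elliptic regularity a subsequence of the $\psi_\delta$ converges on $Y\setminus X_\R$. Pulling back the limit, we obtain a non-zero bounded positive harmonic spinor $\psi$ on $(X^\circ,g)$ with $\nabla\psi\in L^2$.

\smallskip
\emph{Step 3.} The Spin structure pulled back to $X^\circ$ is a holomorphic square root $L$ of the canonical bundle. We have $S^+=L\oplus(\Lambda^{0,2}\otimes L)$, and for $\psi=(\alpha,\beta)$ the Dirac equation is $\bar\partial\alpha+\bar\partial^*\beta=0$ \cite{H}. The quaternionic structure of $S^+$ interchanges the two summands and preserves harmonic spinors, so we may assume that $\alpha\ne0$.

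Let $\chi_\rho$ be a cut-off function equal to $0$ for $r\le\rho$ and to $1$ for $r\ge2\rho$, with $|d\chi_\rho|\le2/\rho$. The norms $\|d\chi_\rho\|_{L^2}$ are bounded, as $X_\R$ has codimension $2$. Since $\bar\partial^2=0$, the form $\bar\partial\alpha$ is orthogonal to $\bar\partial^*(\chi_\rho\beta)$. Therefore
\[
\int\chi_\rho|\bar\partial\alpha|^2\le\mathrm{const}\cdot\sup|\beta|\cdot\|d\chi_\rho\|_{L^2}\,\|\bar\partial\alpha\|_{L^2(r\le2\rho)}\longrightarrow0\qquad(\rho\to0).
\]
So $\alpha$ is holomorphic.

\smallskip
\emph{Step 4.} The square $\alpha^2$ is a non-zero bounded holomorphic $2$-form on $X^\circ$. It extends holomorphically across $X_\R$, which has real codimension $2$. Since $X_\R$ is locally $\R^2\subset\C^2$, the extension is non-zero at some point $p\in X_\R$. Near $p$ the section $\alpha$ trivializes $L$, and its square extends to a trivialization of the canonical bundle. So the Spin structure of $X^\circ$ extends across $X_\R$ near $p$.

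But in the normal direction $X\to Y$ is $\zeta\mapsto\zeta^2$. Along a small circle linking $X_\R$, the lift of a coordinate frame of $Y$ makes exactly one turn relative to a coordinate frame of $X$. Hence a Spin structure pulled back from $Y$ does not extend. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
If a quotient is simply connected, then $X_\R\ne\varnothing$. So the condition is necessary by Theorem \ref{sign}.

Let $M$ be Spin with $\sigma(M)\ge0$. Then $\sigma(M)=16k$ by Rokhlin's theorem, and $b_2^-(M)=3k+n$ with $n\ge0$ by assumption. By Freedman's theorem \cite{Fr}, $M$ is homeomorphic to $k\,\bK\#n(S^2\times S^2)$, and Theorem \ref{main} applies.

The non-Spin case follows from known results. By \cite{D1,Fr}, $M$ is homeomorphic to some $a\,\CP^2\#b\,\bCP$. Put $m=a+1$. The classification of Bihan and Mangolte \cite{BM} contains a real relatively minimal Jacobian elliptic surface $X\to\CP^1$ with $\chi(\mathcal O_X)=m$ whose real part is connected and has Euler characteristic $2-10m$. This surface is simply connected, with $\chi(X)=12m$ and $\sigma(X)=-8m$. Its quotient $Y$ is simply connected and satisfies
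\[
\chi(Y)=\tfrac12\big(\chi(X)+\chi(X_\R)\big)=a+2,\qquad\sigma(Y)=\tfrac12\big(\sigma(X)-\chi(X_\R)\big)=a .
\]
So $Y$ is homeomorphic to $a\,\CP^2$, again by \cite{D1,Fr}. It remains to blow up $X$ at $b$ pairs of conjugate imaginary points.
\end{proof}

\end{document}
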